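\documentclass[a4paper,12pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\be}{\mathbf{e}_1}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\sep}{\mathrm{sepsys}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\fan}{\mathrm{fan}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\textbf{Sharp asymptotics for the separating systoles\\ of high genus triangulations}}
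\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the separating systole of a uniform high genus triangulation, divided by the logarithm of the size, converges in probability to an explicit constant. With high probability the triangulation also contains a \emph{simple} separating non-contractible cycle, and the length of the shortest one, divided by the logarithm of the size, converges to a strictly larger constant. This settles two conjectures of Louf. Along the way, we prove that the ordinary systole is tight.
\end{abstract}

\section{Introduction}

This paper is about uniform random triangulations whose genus is proportional to their size. Their local limit was found by Budzinski and Louf~\cite{BL}. Budzinski, Chapuy and Louf~\cite{BCL} then proved an isoperimetric inequality and deduced that distances are logarithmic. More recently, Lions obtained local limits in the presence of boundaries~\cite{Lions1}, and used them to find the exact constant for typical distances~\cite{Lions2}.

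We are interested in separating non-contractible cycles (SNCCs), where ``separating'' means null-homologous. The \emph{separating systole} $\sep(t)$ of a triangulation $t$ is the length of its shortest SNCC. The \emph{simple separating systole} $\sep^*(t)$ is the length of its shortest SNCC without repeated vertices, or $+\infty$ if there is none. For Weil--Petersson random surfaces of large genus $g$, the shortest simple separating geodesic has length about $2\log g$~\cite{NWX}. In a triangulation a simple SNCC is harder to find, because two strands of a curve cannot be pushed apart for free. For triangulations without loops or multiple edges, its existence is a conjecture of Barnette~\cite[Chapter 5]{MT}.

Throughout, $\theta\in(0,1/2)$ is fixed, $g_n/n\to\theta$, and $\bT=\mathbf T_{2n,g_n}$ is uniform among rooted triangulations with $2n$ faces and genus $g_n$. We write whp for ``with probability tending to $1$''. Louf~\cite{Louf} proved that whp
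\begin{equation}\label{eq_louf}
A\log n\leq \sep(\bT)\leq B\log n
\end{equation}
for some constants $0<A<B$. To our knowledge this is the best result so far. He made two conjectures about $\bT$~\cite[Section 6.2]{Louf}. The first is that it contains a simple SNCC of logarithmic length whp. The second is that $\sep(\bT)/\log n$ and $\sep^*(\bT)/\log n$ converge to constants $S(\theta)<S^*(\theta)$. We prove both.

Let $h_\theta\in(0,1/4)$ be the solution of
\[\frac{h}{(1+8h)\sqrt{1-4h}}\log\frac{1+\sqrt{1-4h}}{1-\sqrt{1-4h}}=\frac{1-2\theta}{6},\]
and set
\[\lambda=\frac{h_\theta}{(1+8h_\theta)^{3/2}},\qquad m_\theta=\frac{1-2h_\theta-\sqrt{1-4h_\theta}}{2h_\theta},\qquad D=\frac1{\log(1/m_\theta)}.\]

\begin{theorem}\label{thm_main}
As $n\to\infty$, we have in probability
\[\frac{\sep(\bT)}{\log n}\to S(\theta):=2D=\frac{2}{\log(1/m_\theta)}.\]
\end{theorem}

\begin{theorem}\label{thm_simple}
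There is a constant $S^*(\theta)$, with $S(\theta)<S^*(\theta)<\infty$, such that in probability
\[\frac{\sep^*(\bT)}{\log n}\to S^*(\theta).\]
Moreover, whp some simple cycle of length $(S^*(\theta)+o(1))\log n$ cuts off a one-holed torus.
\end{theorem}

The constant $S^*(\theta)$ is the inverse of a growth rate in an infinite half-planar triangulation, see~\eqref{eq_Sstar}. We do not have a closed formula for it.

Both upper bounds start from a very short non-separating cycle. For high genus quadrangulations, such cycles were shown to exist with positive probability in~\cite{LoufPlan}. We need them with probability close to $1$.

\begin{theorem}\label{thm_sys}
There are constants $C,c>0$ such that for every $\ell$,
\[\limsup_{n\to\infty}\PP(\bT\text{ has no non-separating simple cycle of length at most }\ell)\leq Ce^{-c\ell}.\]
\end{theorem}

The lower bound in~\eqref{eq_louf} comes from a first moment count of cycles. Such a count loses the constant, since one homotopy class contains many cycles. We count explorations of $\bT$ instead. In Section~\ref{sec_geom} we use separator theorems to approximate both problems by first-passage problems of bounded range on the dual graph. In Section~\ref{sec_explo} we show that, for such a problem, a single growth rate $\kappa$ gives both a lower bound on the cost of two independent cycles and a matching upper bound on the cost of joining two typical faces. The upper bound follows the strategy of Lions~\cite{Lions2}, whose theorem also identifies $S(\theta)$. Finally, $S<S^*$ comes from a surgery in the spirit of Kesten's pattern theorem~\cite{Kesten}.

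\section{Definitions and notations}

\subsection{Maps}

Triangulations are oriented, may have loops and multiple edges, and are rooted at an oriented edge. We identify an oriented edge with a side of the face on its right. We write $\T(2n,g)$ for the set of triangulations with $2n$ faces and genus $g$, and $\tau(n,g)$ for its size. Paths and cycles are made of edges, and are \emph{simple} if they repeat no vertex. A \emph{wheel} is a disc made of triangles around one inner vertex, its \emph{center}.

A \emph{piece} is a connected oriented surface with boundary, obtained by gluing triangles along some pairs of their sides. Its boundaries are simple and disjoint. They are labelled, and each has a marked edge. Let $N_\bp(m,g)$ be the number of pieces with $m$ triangles, genus $g$ and boundary lengths $\bp=(p_1,\dots,p_b)$. We write $|\bp|=\sum p_i$ and $\be=(1,0,\dots,0)$. A single edge counts as a disc of perimeter $2$ with no triangle.

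A set $A$ of faces is \emph{connected} if it is connected in the dual graph. We write $\partial A$ for the set of edges with exactly one side in $A$. We write $[A]$ for the surface obtained by gluing the faces of $A$ along the edges with both sides in $A$. The closure $\bar A$ of $A$ in the triangulation is obtained from $[A]$ by identifying some vertices. If $A$ and its complement are both connected, then $\partial A$ is a minimal cut of the dual graph, so
\begin{equation}\label{eq_bond}
\text{either $\partial A$ is a simple cycle, or every simple cycle in $\partial A$ is non-separating.}
\end{equation}

\subsection{Patches and hulls}

Let $t\in\T(2n,g)$. A \emph{patch} is a connected closed subcomplex $Y$, with at least one edge, whose complement is connected and non-empty. The faces outside $Y$, glued along the edges outside $Y$, form a piece $\Ext(Y)$. Its total boundary length is denoted by $\per(Y)$.

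A patch retracts onto a graph. The map $H_1(Y)\to H_1(t)$ is injective, because $H_2(t)\to H_2(t,Y)\cong\mathbb Z$ is onto. The \emph{rank} of $Y$ is $\xi(Y)=\dim H_1(Y;\QQ)=1-\chi(Y)$. It is monotone under inclusion. If $\Ext(Y)$ has $b$ boundaries and genus $g-h$, Euler's formula gives
\begin{equation}\label{eq_rank}
\xi(Y)=2h-b+1,\qquad b-1\leq h\leq\xi(Y).
\end{equation}

Let $A$ be a non-empty connected set of faces. If its complement has a component with at least $n$ faces, the complement $H$ of this component is the \emph{hull} of $A$. Then $\partial H\subset\partial A$ and $\bar H$ is a patch. We write $\xi(H)$ and $\Ext(H)$ for $\xi(\bar H)$ and $\Ext(\bar H)$.

\subsection{Walks, costs and networks}

A \emph{walk} is a path in the dual graph, and $|w|$ is its number of steps. A \emph{fan} is a walk that turns around one vertex, its \emph{pivot}, in a constant direction. Let $\fan(w)$ be the least number of fans whose concatenation is $w$. If $A$ is the set of faces visited by $w$, let $\per(w)$ be the boundary length of $[A]$. For $K\geq1$ we define two \emph{costs},
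\[\|w\|_K=\min\sum_i\fan(w_i),\qquad \|w\|^*_K=\min\sum_i\per(w_i),\]
where the minima are over all decompositions $w=w_1\cdots w_r$ with $1\leq|w_i|\leq K$. Both costs depend only on $w$ as a walk in $[A]$. They are invariant under reversal and non-increasing in $K$. Both satisfy
\begin{equation}\label{eq_cost}
|w|/K\leq\|w\|\leq4|w|,\qquad \|ww'\|\leq\|w\|+\|w'\|\leq\|ww'\|+2K+6.
\end{equation}
Moreover $\|w\|_K\leq\fan(w)+|w|/K$, and $\per(w)\leq\|w\|_K^*$ if $|w|\geq1$. Any vertex of the first face of $w$ is within graph distance $\|w\|_K+1$ of any vertex of the last face.

An \emph{$M$-network} is a connected graph $\Gamma$ with at most $M\log n$ edges, together with a graph morphism to the dual graph. We require its edges to be partitioned into at most $M$ paths, called \emph{branches}, whose inner vertices have degree $2$. Some branches may be declared \emph{free}, and these must be mapped to fans. The \emph{cost} of $\Gamma$ is the sum of the costs of the other branches. Its \emph{rank} is the dimension of the image of $H_1(\Gamma;\QQ)$ in $H_1(t;\QQ)$.

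\section{Preliminaries: enumeration}

\subsection{Previous results}

The asymptotic results below hold for every sequence with $g_n/n\to\theta$. Hence they hold uniformly when the size and the genus are changed by $o(n)$.

\begin{theorem}[\cite{BL,Louf}]\label{thm_ratios}
The triangulation $\bT$ converges locally in distribution to a triangulation with finite degrees. Moreover,
\[\frac{\tau(n-1,g_n)}{\tau(n,g_n)}\to\lambda\qquad\text{and}\qquad\frac{n^2\tau(n,g_n-1)}{\tau(n,g_n)}\to\psi(\theta)<\infty.\]
\end{theorem}

Here $\lambda$ is strictly decreasing in $\theta$, and $\lambda<\lambda_c:=1/(12\sqrt3)$. By the formula in~\cite{Louf}, $\psi(\theta)$ is a positive multiple of $1-12\lambda-24\lambda^2\sum_k(3k+2)\tau(k,0)\lambda^k$. This expression is non-negative for all $\theta$ and strictly increasing in $\theta$, so $\psi(\theta)>0$.

Filling boundaries with wheels gives $N_\bp(m,g)\leq(3m+3|\bp|)^{b-1}\tau(\frac{m+|\bp|}2,g)$, see~\cite{BCL}. So for fixed $b,h$, and for $|\bp|,|2n-m|=O(\log n)$,
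\begin{equation}\label{eq_crude}
N_\bp(m,g_n-h)\leq O(n^{b-1-2h})\,(\lambda+o(1))^{n-(m+|\bp|)/2}\,\tau(n,g_n).
\end{equation}

\begin{theorem}[\cite{BCL}]\label{thm_iso}
There are $K_0,\delta>0$ such that whp the following holds. If a set $A$ of faces of $\bT$ and its complement are both connected, and $K_0\log n\leq|A|\leq n$, then $|\partial A|\geq\delta|A|$.
\end{theorem}

In~\cite{BCL}, the cut is presented as a family of non-crossing simple cycles. This plays no role in the proof. That proof starts from the bound $6n\sum_{h_1+h_2=g_n-b+1}\prod_{i=1,2}(6n_i)^{b-1}\tau(n_i,h_i)$ on the number of triangulations with a cut of given boundary lengths, where $2n_1=|A|+|\partial A|$ and $2n_2=|A^c|+|\partial A|$. For an arbitrary cut, the same bound follows by cutting along the $b$ boundaries of $[A^c]$ and filling them with wheels on both sides.

On the event of Theorem~\ref{thm_iso}, every connected set $A$ with $|A|\leq n/\log^2n$ has a hull $H$, and
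\begin{equation}\label{eq_hull}
|H|\leq\max(K_0\log n,|\partial H|/\delta).
\end{equation}
Indeed, if there were no hull, every component $F$ of $A^c$ would satisfy $|\partial F|\geq|F|/(K_0\log n)$. This would give $3|A|\geq n/(K_0\log n)$.

Set $x=\sqrt\lambda$, $\beta=x(8+1/h_\theta)$ and $Z_g(\bp)=\sum_mN_\bp(m,g)x^m$. The planar enumeration of~\cite{Krikun} (see also~\cite[Section 2.2]{Lions1}) gives $\tau(j,0)=O(\lambda_c^{-j})$. After a change of variables it also gives, for $\rho\geq4h_\theta\beta$,
\begin{equation}\label{eq_Phi}
\Phi(\rho):=x\rho+2x\sum_{j\geq0}Z_0(j+1)\rho^{-j}=1+x(\rho-\beta)\sqrt{1-4h_\theta\beta/\rho}.
\end{equation}
Thus $\Phi(\beta)=1$, and $\Phi>1$ on $(\beta,\infty)$. We fix $\gamma\in(4h_\theta\beta,\beta)$, so that $\Phi(\gamma)<1$.

Let $\HH$ be the hyperbolic half-planar triangulation of parameter $\lambda$~\cite{Bud}. It is characterized by its peeling process, as follows. Reveal the triangle behind a boundary edge.
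\begin{itemize}
\item With probability $x\beta$, its third vertex is an inner vertex.
\item Fix a direction, an integer $j\geq0$, and a disc with perimeter $j+1$ and $m$ triangles. With probability $x^{m+1}\beta^{-j}$, the triangle swallows $j$ boundary edges in this direction and encloses this disc.
\end{itemize}
In both cases, what remains is an independent copy of $\HH$. The variable $j$ has an exponential tail, since $\Phi(\gamma)<\infty$.

\begin{theorem}[\cite{Lions1}]\label{thm_boundary}
Suppose that $m\to\infty$, $2g/m\to\theta$ and $|\bp|=o(m)$, with $m+|\bp|$ even. Then $N_\bp(m-2,g)/N_\bp(m,g)\to\lambda$. If also $|\bp|/b\to\infty$, then a uniform piece with these parameters, rooted at a uniform boundary edge, converges locally in distribution to $\HH$.
\end{theorem}

\begin{theorem}[\cite{Lions2}]\label{thm_dist}
The graph distance between the origins of two independent uniform oriented edges of $\bT$, divided by $\log n$, converges in probability to $D$.
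\end{theorem}

\subsection{Additional results}

Call an edge \emph{$\ell$-short} if it lies on a non-separating simple cycle of length at most $\ell$.

\begin{lemma}\label{lem_typical}
For all $\ell$ and $C$ there are $k_0$ and $C'$, not depending on $\ell$, such that whp:
\begin{enumerate}
\item[(i)] at most $\sqrt{\log n}$ edges are $\ell$-short;
\item[(ii)] every patch with at most $C\log n$ edges has rank less than $k_0$;
\item[(iii)] for every connected subgraph with at most $C\log n$ edges, the degrees in $\bT$ of its vertices sum to at most $C'\log n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a connected subgraph with $j$ edges and $k$ independent cycles, and suppose these cycles remain independent in $H_1(\bT)$. It is a patch of rank $k$. Cut along it, and record the root in one of $6n$ ways. By~\eqref{eq_rank} and~\eqref{eq_crude}, the expected number of such subgraphs with a given ribbon structure is $O(n^{1-k})(\lambda+o(1))^{-j}$. Taking $k=1$ gives (i).

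A patch of rank at least $k$ contains such a subgraph without leaves. There are $(\log n)^{O(1)}$ possible ribbon structures for it. So (ii) holds with any $k_0>1+C\log(1/\lambda)$.

For (iii) it suffices to consider trees with exactly $j=\lceil C\log n\rceil$ edges. Let $\Delta$ be the number of half-edges that are incident to the tree but not in it. Cut along the tree, and choose $j$ of these half-edges. Open each of them into a triangle, whose third side is a new boundary edge at the corresponding corner. We get a piece with $2n+j$ triangles and one boundary, of length $3j$. To go back, it suffices to know the new boundary edges, the plane tree and the root. By~\eqref{eq_crude}, the sum of $\binom\Delta j$ over all trees has expectation at most $nC_1^j$ for some constant $C_1$. Since $\binom\Delta j\geq(\Delta/j)^j$ for $\Delta\geq j$, Markov's inequality concludes.
\end{proof}

By~\eqref{eq_bond}, if $H$ is a hull with $|\partial H|>\ell$, then
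\begin{equation}\label{eq_short}
\text{every boundary of $\Ext(H)$ of length at most $\ell$ consists of $\ell$-short edges.}
\end{equation}

The next two lemmas bound the numbers of pieces of small and of large genus.

\begin{lemma}\label{lem_small}
For fixed $g$ and $b$, there is $C$ such that $Z_g(\bp)\leq C|\bp|^C\gamma^{|\bp|}$.
\end{lemma}

\begin{proof}
We use induction on $2g+b$. For discs the bound follows from $\Phi(\gamma)<1$. Otherwise, remove the triangle behind the marked edge of the first boundary. If its third vertex is an inner vertex, or if it cuts off a disc, we are left with a piece of the same topology. In all other cases we are left with one or two pieces, of total perimeter $|\bp|+1$, each with a smaller value of $2g+b$.

Let $z_m(\bp)$ be the contribution to $\gamma^{-|\bp|}Z_g(\bp)$ of the pieces with at most $m$ triangles. Then $z_0=0$, and by the induction hypothesis
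\[z_m(\bp)\leq\sum_{i\leq1}q_i\,z_{m-1}(\bp+i\be)+C|\bp|^C,\]
where the $q_i$ are the terms of the series $\Phi(\gamma)$. Iterating gives $z_m(\bp)\leq\sum_{r\geq0}\Phi(\gamma)^rC(|\bp|+r)^C$ for all $m$.
\end{proof}

\begin{lemma}\label{lem_large}
For fixed $b$ and $h$, uniformly over $|\bp|,|2n-m|=O(\log n)$,
\[N_\bp(m,g_n-h)\leq n^{b-1-2h+o(1)}\,x^{2n-m}\beta^{|\bp|}\,\tau(n,g_n).\]
\end{lemma}

\begin{proof}
Put $u_\bp(m)=x^mN_\bp(m,g_n-h)$. Theorem~\ref{thm_boundary} says that $u_\bp(m-2)\sim u_\bp(m)$. Removing one triangle gives, for $J<p_1$,
\[u_\bp(m)\geq x\,u_{\bp+\be}(m-1)+2x\sum_{i,j\leq J}N_{j+1}(i,0)\,x^i\,u_{\bp-j\be}(m-1-i).\]
Let $\rho$ be the supremum of the limit points of $u_{\bp+\be}(m-1)/u_\bp(m)$, over all sequences with $m\sim2n$, $|\bp|=o(n)$ and $p_1\to\infty$. The inequality shows that $\rho\leq1/x$. Suppose $\rho>0$. Along any such sequence, the non-zero terms of the sum satisfy $\liminf u_{\bp-j\be}(m-1-i)/u_\bp(m)\geq\rho^{-j}$. Choose sequences that approach the supremum, and let $J\to\infty$. We obtain $1\geq\Phi(\rho)$, so $\rho\leq\beta$.

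Hence, for every $\eta>0$, we can shorten all boundaries down to a bounded length, losing a factor at most $\beta+\eta$ per edge. For bounded $\bp'$ and $m'=2n+O(\log n)$, \eqref{eq_crude} gives $u_{\bp'}(m')\leq n^{b-1-2h+o(1)}x^{2n}\tau(n,g_n)$. Let $\eta\to0$.
\end{proof}

\subsection{The systole: proof of Theorem~\ref{thm_sys}}

We trade two discs for a handle. To make this reversible we cut along extremal shortest cycles, a device familiar from the theory of tight boundaries~\cite{BGM}.

Fix $q\geq3$. Let $\mathcal B$ be the set of $t\in\T(2n,g_n)$ such that all simple cycles of length at most $2q$ are contractible, the conclusion of Theorem~\ref{thm_iso} holds, and all degrees are at most $C'\log n$. By~\eqref{eq_louf} and Lemma~\ref{lem_typical}, it suffices to prove that $\limsup\PP(\bT\in\mathcal B)\leq Ce^{-cq}$. In $t\in\mathcal B$, a simple cycle of length at most $2q$ has a side with at most $K_0\log n$ faces. This side cannot have genus $g_n$, so it is a disc.

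For an oriented edge $e$, let $A(e)$ be the set of the first $q-2$ faces found by a breadth-first search of the dual from $e$. Let $\ell(e)\in[1,q]$ be the minimum of $|\partial X|$ over sets $X\supset A(e)$ with $|X|\leq\sqrt n$. A minimizer is connected and equal to its hull. By~\eqref{eq_bond} and~\eqref{eq_hull}, it is a disc with a simple boundary and at most $K_0\log n$ faces. By the submodular inequality
\[|\partial(X\cap X')|+|\partial(X\cup X')|\leq|\partial X|+|\partial X'|,\]
there are a smallest minimizer $X^-(e)$ and a largest minimizer $X^+(e)$.

Consider the triples $(t,e_1,e_2)$ with $t\in\mathcal B$ rooted at $e_1$, such that $\ell(e_1)=\ell(e_2)$ and the discs $X_1=X^-(e_1)$ and $X_2=X^+(e_2)$ are at distance more than $q$. There are at least $(1/q-o(1))6n|\mathcal B|$ of them. Indeed, by Cauchy--Schwarz, a proportion at least $1/q$ of the pairs have $\ell(e_1)=\ell(e_2)$. If the distance condition fails, then either $e_1$ lies in $X_2$, or $\partial X_2$ comes within distance $q$ of $X_1$. By the degree bound, this concerns only $n(\log n)^{O(1)}$ pairs.

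Remove $X_1$ and $X_2$, and glue them to each other. This gives a planar triangulation $\sigma$, marked by $e_1$ and $e_2$, with $2j$ faces, where $q-2\leq j\leq K_0\log n$. Glue also the two holes to each other. This gives a triangulation $t^+$ of genus $g_n+1$ with $2n-2j$ faces, and a non-separating simple cycle $c$ in it.

\paragraph{The marked sphere determines $X_1$ and $X_2$.}
The sets $A(e_i)$ are the same in $\sigma$ as in $t$. Let $X$ be a set of faces of $\sigma$ that contains $A(e_1)$ and avoids $A(e_2)$. Then $|\partial(X\cup X_1)|=|\partial(X_2\setminus X)|\geq|\partial X_1|$. By submodularity, $|\partial X|\geq|\partial(X\cap X_1)|\geq|\partial X_1|$, and equality forces $X\supset X_1$. So $X_1$ is the smallest such set of minimal perimeter.

\paragraph{Given $t^+$, there are at most two choices for the oriented cycle $c$.}
Write $\dd$ for the boundary operator on $2$-chains, and $|\cdot|_1$ for the $\ell^1$ norm on $1$-chains. One of the two orientations of $c$ satisfies, for every set $X$ of faces of $t^+$,
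\[|c+\dd\one_X|_1-|c|_1=|\partial(X_1\cup X)|-|\partial X_1|,\qquad|c-\dd\one_X|_1-|c|_1=|\partial(X_2\cup X)|-|\partial X_2|,\]
where the right-hand sides are computed in $t$. We use this orientation. If $0<|X|\leq\log^2n$, the first quantity is non-negative and the second is positive.

Let $\varphi$ be an integer $2$-chain supported on at most $\log^2n$ faces. Then $\dd\varphi$ is the sum of the chains $\dd\one_{\varphi\geq i}$ and $-\dd\one_{\varphi\leq-i}$ for $i\geq1$, and on each edge these chains have the same sign. By convexity of the absolute value,
\begin{equation}\label{eq_tight}
|c+\dd\varphi|_1\geq|c|_1,\quad\text{with equality only if }\varphi\geq0.
\end{equation}
Let $c'$ come from another triple with the same $t^+$. Cut $c'$ at its visits to $c$. Each part is an edge of $c$, or a simple cycle of $t$, or a path of $t$ with both ends on the same $\partial X_i$. Closing these paths along $\partial X_i$ gives simple cycles of length at most $2q$, which bound small discs of $t$. Hence $c'=kc+\dd\varphi$, where $k$ is an integer and $\varphi$ is supported on $O(\log n)$ faces. Both homology classes are primitive, so $k=\pm1$. If $k=1$, applying~\eqref{eq_tight} to both $c$ and $c'$ gives $\varphi=0$. Among any three candidates, two are homologous and hence equal.

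\paragraph{Conclusion.}
Root $t^+$ anywhere, in one of at least $5n$ ways. The triple is recovered from $\sigma$, $t^+$, $c$ and one of at most $q^2$ rotations of the discs. Therefore
\[(1/q-o(1))\,30n^2|\mathcal B|\leq2q^2\sum_{j=q-2}^{K_0\log n}6j\,\tau(j,0)\,\tau(n-j,g_n+1).\]
By Theorem~\ref{thm_ratios} and $\psi(\theta)>0$, we get $\limsup\PP(\bT\in\mathcal B)\leq Cq^3\sum_{j\geq q-2}j(\lambda/\lambda_c)^j$. This is exponentially small in $q$.\qed

\section{Preliminaries: geometry}\label{sec_geom}

Here we pass from SNCCs to patches, and from patches to networks. The first step is a discrete version of the passage from a geodesic to the subsurface it fills, as used in~\cite{MP,NWX}.

\begin{lemma}\label{lem_patch}
For every $C$, whp every SNCC of length $L\leq C\log n$ lies in a patch $Y$ with $O(\log n)$ edges, $\xi(Y)\geq2$ and $\per(Y)\leq L$.
\end{lemma}

\begin{proof}
Let $c$ be the SNCC. By Lemma~\ref{lem_typical}(iii) and~\eqref{eq_hull}, the faces touching $c$ have a hull of size $O(\log n)$. So one component $F$ of $\bT\setminus c$ contains all but $O(\log n)$ faces. Its complement $Y$ is a patch.

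As a $1$-chain, $c$ is the boundary of a $2$-chain, which is constant on $F$. An edge of $c$ with $F$ on both sides thus has coefficient zero, so it is traversed at least twice. This gives $\per(Y)\leq L$. Finally, $c$ is non-trivial in the free group $\pi_1(Y)$, and it is trivial in $H_1(Y)$ by injectivity. So this group has rank at least $2$.
\end{proof}

We will use the separator theorem of~\cite{GHT}, iterated as in~\cite{LT}, in the following form.

\begin{theorem}[\cite{GHT,LT}]\label{thm_sepa}
For all $g$ and $\eta>0$ there is $K_1$ with the following property. Any graph with $v$ vertices, genus at most $g$ and degrees at most $3$ can be partitioned into connected \emph{blocks} of at most $K_1$ vertices, with at most $\eta v$ edges between different blocks.
\end{theorem}

By Lemma~\ref{lem_typical}(ii), whp this applies to the dual graph on the faces of any patch with at most $C\log n$ edges, with $K_1$ depending only on $C$ and $\eta$.

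\begin{lemma}\label{lem_half}
For all $C,\eps>0$ there are $K,M$ such that whp the following holds. If $Y$ is a patch with at most $C\log n$ edges and $\xi(Y)\geq2$, then there is an $M$-network of rank $2$ whose $\|\cdot\|_K$-cost is at most $\frac12\per(Y)+\eps\log n$.
\end{lemma}

\begin{proof}
Partition the faces of $Y$ into blocks. Let $\Sigma$ consist of the edges between different blocks, together with all edges of the blocks whose closure contains a non-contractible cycle. By~\eqref{eq_louf}, each such block contains a $3K_1$-short edge, so there are $O(\sqrt{\log n})$ of them. Thus $|\Sigma|\leq\frac\eps3\log n$ if $\eta$ is small.

Let $P$ be the set of edges of $Y$ with at least one side outside $Y$. Let $G$ be the union of the components of the graph $\Sigma\cup P$ that meet $P$. We claim that every component $U$ of $Y\setminus G$ is a disc whose contour has length at most $3K_1$. Take a boundary curve of a thin neighbourhood of $G$ that lies in $U$. It crosses no edge of $\Sigma\cup P$, so it stays in one block. By the choice of $\Sigma$ it is contractible. The disc that it bounds avoids $\bT\setminus Y$, which is connected and has positive genus. Hence this disc also avoids every component of $G$, and the claim follows. In particular, $G$ is connected and carries $H_1(Y)$.

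Add a center to each disc $U$ and join it to all the corners of $U$. Then delete the edges of $P$ that border a disc. The new graph is still connected and carries $H_1(Y)$. Take a minimal connected subgraph of it whose image in $H_1(\bT)$ has rank $2$. It has no leaves, and at most two vertices of degree more than $2$. We now remove the centers from it. A center of degree $2$ is replaced by one of the two contour arcs between its neighbours, the one with fewer edges of $P$. A center of larger degree is replaced by the whole contour.

An edge of $P$ that borders a disc contributes $1$ to $\per(Y)$, and any other edge of $P$ contributes $2$. So we have obtained a connected subgraph of $Y$, of homological rank at least $2$, with at most $\frac12\per(Y)+|\Sigma|+6K_1$ edges.

A minimal such subgraph is a union of at most three paths. Fix a face at each of their endpoints. Follow each path by a walk between the fixed faces, made of one fan around each vertex of the path. These walks form a network of rank $2$. By Lemma~\ref{lem_typical}(iii) it has $O(\log n)$ edges. The bound $\|w\|_K\leq\fan(w)+|w|/K$ concludes, for $K$ large.
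\end{proof}

\begin{lemma}\label{lem_net}
For all $C,\eps>0$ and $k\in\{2,3\}$ there are $K,M$ such that whp the following holds. If $H$ is a hull with $|H|\leq C\log n$ and $\xi(H)\geq k$, then there is an $M$-network of rank $k$ whose $\|\cdot\|^*_K$-cost is at most $|\partial H|+\eps\log n$.
\end{lemma}

\begin{proof}
Partition $H$ into blocks. Their perimeters sum to at most $|\partial H|+2\eta|H|$. Choose a spanning tree of the dual graph on $H$ that restricts to a spanning tree of each block.

Whenever a vertex of $\bT$ has several copies in $[H]$, join faces at these copies by fans around that vertex. We view these fans as new paths attached to the dual graph on $H$. Each has length $O(\log n)$ by Lemma~\ref{lem_typical}(iii). The enlarged graph carries $H_1(\bar H)$. So we can add to the tree $k$ edges or fans that create independent homology classes. Prune the leaves and declare the added fans free. We get a network of rank $k$ with $O(1)$ branches.

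Apart from $O(1)$ exceptions, each block met by the pruned tree is met along a single segment of a single branch. Replace this segment by a walk in the tree of the block that has the same endpoints, visits the whole block, and has at most $K:=2K_1$ steps. The rank is unchanged, and this walk costs at most the perimeter of the block. Each step between two blocks costs at most $4$. The total cost is at most $|\partial H|+6\eta|H|+O(K)$, and we take $\eta$ small.
\end{proof}

\section{Preliminaries: explorations}\label{sec_explo}

In this section $K$ is fixed, and $\|\cdot\|$ is either $\|\cdot\|_K$ or $\|\cdot\|_K^*$. Let $e$ be a boundary edge of a piece or of $\HH$. We write $B_s(e)$ for the set of faces that can be reached from the face behind $e$ by a walk of cost at most $s$. By~\eqref{eq_cost}, $|B_s(e)|\leq3^{Ks+1}$. For the root edge $e$ of $\HH$, set
\[b_s=\EE|B_s(e)|,\qquad\kappa=\limsup_{s\to\infty}\frac{\log b_s}s\in[0,\infty).\]
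We will prove the following two statements.

\begin{proposition}\label{prop_lower}
Fix $M$, $k\geq2$ and $a>0$ with $a\kappa<k-1$. Whp, $\bT$ has no $M$-network of rank at least $k$ and cost at most $a\log n$.
\end{proposition}

\begin{proposition}\label{prop_upper}
If $a\kappa>1$, then whp two independent uniform faces of $\bT$ are joined by a walk of cost at most $a\log n$.
\end{proposition}

\subsection{Peeling}

We use the peeling process~\cite{Angel}. Start with the hull $H$ of the root face. A \emph{step} chooses an edge of $\partial H$, \emph{peels} the face behind it, and replaces $H$ by the hull of the union. The faces of $H$ are called \emph{revealed}. The root face counts as peeled. Then the peeled faces form a connected set, and every edge of $\partial H$ belongs to one of them.

The \emph{history} records the initial hull and, for each step, the chosen edge, the position of the third vertex, and the component that is cut off. Given the history, $\Ext(H)$ is a uniform piece with the corresponding parameters.

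By~\eqref{eq_hull} and Lemma~\ref{lem_typical}(ii), whp every exploration with $O(\log n)$ steps, from any root, has $|H|=O(\log n)$ and $\xi(H)=O(1)$. Whenever we sum over histories, we restrict to those with these two properties. Define the \emph{weight} of a history to be $x^{|H|}\beta^{|\partial H|}$. By Lemma~\ref{lem_large} and~\eqref{eq_rank},
\begin{equation}\label{eq_weight}
\PP(\bT\text{ is compatible with the history})\leq n^{-\xi(H)+o(1)}\,x^{|H|}\beta^{|\partial H|}.
\end{equation}

The weight is a product of one factor for the initial hull and one factor for each step. By Lemma~\ref{lem_small}, the possible initial hulls have total weight $O(1)$. Call a step \emph{planar} if it finds an inner vertex or cuts off a disc. The weight of a planar step is its probability in $\HH$, so the planar outcomes of a step have total weight at most $1$. By Euler's formula, planar steps preserve $\xi$ and all other steps increase it.

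A non-planar step has $O(\log n)$ possible positions for its third vertex. It may cut off a piece of bounded topology, with $m$ triangles and perimeter $p$, and then its weight is $x^{m+1}\beta^{1-p}$. By Lemma~\ref{lem_small}, the non-planar outcomes of a step have total weight $(\log n)^{O(1)}$. Only $O(1)$ steps are non-planar, so
\begin{equation}\label{eq_free}
\text{the outcomes of $O(\log n)$ steps made by a fixed rule have total weight $(\log n)^{O(1)}$.}
\end{equation}

\begin{lemma}\label{lem_start}
For all $C,\eps>0$, whp at least $C\log n$ faces lie within dual distance $\eps\log n$ of the root face.
\end{lemma}

\begin{proof}
Explore in \emph{rounds}. In each round, peel the edges that were in $\partial H$ at its start, until none of them is left. The faces peeled in round $i$ are within dual distance $i$ of the root face.

If the conclusion fails, the first $\eps\log n$ rounds contain fewer than $C\log n$ steps. The sets $\partial H$ at the ends of the rounds are disjoint. So for some number of steps $i\in[\frac\eps2\log n,C\log n]$ we have $|\partial H|\leq7C/\eps$. By~\eqref{eq_weight} and~\eqref{eq_free}, the histories with $\xi\geq1$ have total probability at most $n^{-1+o(1)}$. Those with $\xi=0$, $i$ steps and bounded perimeter have total weight $O(\Phi(\gamma)^i)$, as we see by replacing $\beta$ with $\gamma$ in the weights. By~\eqref{eq_weight}, their total probability also tends to $0$.
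\end{proof}

\subsection{Proof of Proposition~\ref{prop_lower}}

We follow a network by a chain of balls of fixed radius, in the manner of Hammersley's bound for percolation~\cite{Ham}. Fix $\kappa'>\kappa$ with $a\kappa'<k-1$, and put $C_1=4M(2K+6)$. Choose $s>C_1$ so large that
\[\mu:=2\cdot3^{K+1}b_s+1\leq e^{\kappa'(s-C_1)}.\]

\paragraph{Moves.}
Let $e\in\partial H$, let $E=\Ext(H)$, and let $f$ be the face of $E$ behind $e$. The \emph{move from $e$} first peels $f$. Then it looks for a walk in $E$ from $f$, made of a walk of cost at most $s$ followed by between $1$ and $K$ steps, in which only the last face is unrevealed. As long as there is one, it selects one by a fixed rule and peels the edge of its last step. The rule uses only the faces revealed during the move.

At the end, every walk in $E$ from $f$ of cost at most $s$ is revealed, by induction along an optimal decomposition. All peeled faces are within dual distance $K$ of $B_s(e)$. So the move has at most $3^{K+1}|B_s(e)|$ steps, which is at most a constant $R$. Each step creates at most two boundary edges.

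There is $\ell$ such that, if $e$ lies on a boundary of length more than $\ell$, then
\begin{equation}\label{eq_mu}
\sum_{\text{outcomes with only planar steps}}\text{weight}\times\#\{\text{new boundary edges}\}\leq\mu.
\end{equation}
To see this, take $j_0$ so large that the outcomes in which some step swallows more than $j_0$ edges have total weight at most $1/(2R)$. If $\ell$ is large, the other outcomes cannot wrap around the boundary. They are then outcomes of the same move in $\HH$, and their weights are their probabilities.

\paragraph{Following a network.}
Let $\Gamma$ be a network as in the statement, and suppose that its image contains the root face. Given $H$, delete from $\Gamma$ the vertices mapped into $H$, and let $G$ be one of the remaining components. Attach $G$ to $\bar H$ by the edges that joined it to deleted vertices. Call $G$ \emph{active} if the image in $H_1(\bT;\QQ)$ of the homology of this space is larger than $H_1(\bar H;\QQ)$.

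Together, these spaces and $\bar H$ carry the homology of $\Gamma$. So there is an active component whenever $\xi(H)<k$. For the same reason, if $H'\supset H$ has the same rank as $H$, then each active component for $H$ contains an active component for $H'$. An \emph{entrance} is an edge of $\Gamma$ from a deleted vertex to an active component. It crosses an edge of $\partial H$.

We first peel by a fixed rule until $|H|\geq K_0\log n$. From then on $|\partial H|>\ell$, by Theorem~\ref{thm_iso}. As long as $\xi(H)<k$, we take an entrance to an active component $G$ and make the move from the edge it crosses. Let $H'$ be the new hull.

Suppose $\xi(H')=\xi(H)$. Take a shortest path in $G$ from the end of the entrance to an active component for $H'$. Its last edge is an entrance that crosses a \emph{new} boundary edge, and we use it for the next move. Let $\pi$ be the initial part of this path, up to its first vertex not mapped into $H'$. Then $\|\pi\|>s$. Each edge of $\pi$ has an endpoint mapped into $H'$, so the paths $\pi$ of different moves are edge-disjoint.

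There are two amendments. If a move increases $\xi$, we continue from an arbitrary entrance. If, between two moves, $H$ contains some but not all of the faces of a free branch, we peel until all faces around its pivot are revealed, and again continue from an arbitrary entrance. This takes $O(\log n)$ steps, by Lemma~\ref{lem_typical}(iii).

Call a move \emph{ordinary} if it preserves $\xi$ and starts on a boundary of length more than $\ell$. All other operations are \emph{exceptional}. By~\eqref{eq_short} and Lemma~\ref{lem_typical}(i), there are at most $1+k+M+\sqrt{\log n}$ exceptional operations.

Let $J$ be the number of ordinary moves. At most $M$ of their paths $\pi$ use an edge of a free branch. Each of the others is a concatenation of at most $2M$ parts of non-free branches. Cutting the branches at the ends of these parts and using~\eqref{eq_cost}, we get
\[(J-M)s\leq a\log n+C_1J.\]
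Hence $\mu^J\leq n^{a\kappa'+o(1)}$, and the exploration has $O(\log n)$ steps.

\paragraph{Counting.}
We now forget $\Gamma$, and sum the weights of all sequences of operations and outcomes that obey these bounds. There are $(\log n)^{O(\sqrt{\log n})}=n^{o(1)}$ choices for $J$ and for the times and types of the exceptional operations. By~\eqref{eq_free}, each exceptional operation contributes $(\log n)^{O(1)}$, including the choice of where it starts and where the next operation starts. By~\eqref{eq_mu}, each ordinary move contributes at most $\mu$, including the choice of a new boundary edge. The total weight is at most $n^{a\kappa'+o(1)}$.

All these histories end with $\xi\geq k$. By~\eqref{eq_weight}, the probability that $\bT$ is compatible with one of them is at most $n^{a\kappa'-k+o(1)}$. The events that we assumed to hold whp do not depend on the root. A union bound over the $6n$ roots therefore bounds the probability that a network exists by $o(1)+n^{1+a\kappa'-k+o(1)}$, which tends to $0$.\qed

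\subsection{Proof of Proposition~\ref{prop_upper}}

As in~\cite{Lions2}, we grow a hull using Theorem~\ref{thm_boundary}, and we finish using Theorem~\ref{thm_iso}. Fix $\kappa'\in(1/a,\kappa)$. For a face $f$ of a piece or of $\HH$, let $\nu(f)$ be the number of boundary edges $e$ such that $f\in B_s(e)$. Put
\[F(e)=\sum_{f\in B_s(e)}\frac1{\nu(f)},\qquad\text{so that}\qquad\sum_eF(e)=\Big|\bigcup_eB_s(e)\Big|.\]
The function $F$ is bounded, and depends only on the dual ball of radius $2Ks$ around the face behind $e$. Let $\bar F_s$ be its expectation at the root of $\HH$.

\paragraph{Step 1: $\bar F_s\geq e^{\kappa's}$ for arbitrarily large $s$.}
A walk of $2Ks$ steps from the root face of $\HH$ is described by one of at most $3^{2Ks}$ sequences of turns. Each sequence can be followed using at most $2Ks+1$ peeling steps. If the walk meets a boundary edge at distance more than $s^2$ from the root along the boundary, these steps swallow at least $s^2$ edges. By the exponential tail, the probability that this happens for some sequence is at most $e^{O(s)-cs^2}$. Otherwise $\nu\leq2s^2+1$ on $B_s(e)$. Since $|B_s(e)|\leq3^{Ks+1}$, we get $\bar F_s\geq(b_s-1)/(2s^2+1)$ for large $s$. This proves the claim.

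\paragraph{Step 2: a law of large numbers.}
Under all the assumptions of Theorem~\ref{thm_boundary}, we claim that $|\bp|^{-1}\sum_eF(e)\to\bar F_s$ in probability. Let $e,e'$ be independent uniform boundary edges. Reveal by peeling the ball that determines $F(e)$. By the convergence to $\HH$, whp all these steps are planar, and the number of removed faces is tight. Given the outcome, the rest is a uniform piece that satisfies the same assumptions.

Whp $e'$ is at dual distance more than $2Ks+1$ from the removed faces, so $F(e')$ can be computed in the rest. The law of $e'$ is within $o(1)$ of the uniform law on the boundary of the rest. A second application of Theorem~\ref{thm_boundary} gives $\EE[F(e)F(e')]\to\bar F_s^2$. Since also $\EE F(e)\to\bar F_s$, the claim follows.

\paragraph{Step 3: growth.}
Take the root face as the first face. Peel in rounds until the hull $H_0$ has at least $K_0\log n$ faces. By Lemma~\ref{lem_start}, whp this takes $o(\log n)$ rounds. Given $H_i$, apply the rule of a move in $\Ext(H_i)$ to all edges of $\partial H_i$ at once, and call the result $H_{i+1}$. It contains $\bigcup_eB_s(e)$. Each face peeled in this stage is joined to a face peeled in an earlier stage by a walk of cost at most $s+4K+4$. We stop when $|H_i|>n/\log^3n$. Whp all these hulls exist.

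By Theorem~\ref{thm_iso}, Lemma~\ref{lem_typical}(i) and~\eqref{eq_short}, there is a sequence $\eps_n\to0$ such that whp, at every stage, $|\partial H_i|\geq\delta|H_i|$ and $\Ext(H_i)$ has at most $\eps_n|\partial H_i|$ boundaries. These two conditions depend only on the history. When they hold and we have not stopped, Step 2 applies to $\Ext(H_i)$. So, uniformly, with conditional probability $1-o(1)$,
\[|H_{i+1}|\geq\tfrac\delta2e^{\kappa's}|H_i|.\]
By Markov's inequality, whp this fails at only $o(\log n)$ of the first $O(\log n)$ stages. The hulls increase, so whp we stop within $(1+o(1))\log n/(\kappa's+\log(\delta/2))$ stages. For a suitable large $s$, every face of the set $A$ of peeled faces is then within cost $a'\log n$ of the root face, with $a'<a$.

\paragraph{Step 4: reaching the second face.}
Let $A_r$ be the dual $r$-neighbourhood of $A$. We apply Theorem~\ref{thm_iso} twice. As long as $A_r$ has a hull, this hull grows by a factor at least $1+\delta/3$ when $r$ increases by $1$. So for some $r=O(\log\log n)$, all components of $A_r^c$ have fewer than $n$ faces. From then on, each component with at least $K_0\log n$ faces loses a proportion at least $\delta/3$ of its faces whenever $r$ increases by $1$. After $O(\log\log n)$ more increments, such components contain $o(n)$ faces in total.

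So whp the second face lies in $A_r$, or in a component of $A_r^c$ with fewer than $K_0\log n$ faces. By Lemma~\ref{lem_start}, whp it is within dual distance $o(\log n)$ of $A$. The bound $\|w\|\leq4|w|$ concludes.\qed

\section{Proof of Theorems~\ref{thm_main} and~\ref{thm_simple}}

Let $\kappa_K$ and $\kappa_K^*$ be the growth rates of $\|\cdot\|_K$ and $\|\cdot\|_K^*$. They depend only on $\theta$ and $K$. We define
\begin{equation}\label{eq_Sstar}
S^*=S^*(\theta)=\inf_{K\geq1}\frac1{\kappa_K^*}\in[0,\infty].
\end{equation}

Let $c$ be a non-separating simple cycle of length $\ell$ in $\bT$. To \emph{open} $c$, cut along it and fill the two holes with wheels. In each wheel, mark the spoke that goes from the center to the starting point of $c$. The result is a triangulation with $2n+2\ell$ faces, genus $g_n-1$ and two marked oriented edges.

\begin{lemma}\label{lem_transfer}
Fix $\ell$. Suppose that a property holds whp for $\mathbf T_{2n+2\ell,g_n-1}$ with two independent uniform oriented edges. Then whp it holds for the opening of every non-separating simple cycle of length $\ell$ in $\bT$.
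\end{lemma}

\begin{proof}
Opening is injective once the old root is recorded. So the expected number of cycles for which the property fails is at most $o(1)\cdot6n\cdot6(n+\ell)\,\tau(n+\ell,g_n-1)/\tau(n,g_n)$. This is $o(1)$ by Theorem~\ref{thm_ratios}.
\end{proof}

\subsection{The separating systole}

\begin{proposition}\label{prop_per}
For all $C,\eps>0$, whp every patch $Y$ with at most $C\log n$ edges and $\xi(Y)\geq2$ satisfies $\per(Y)\geq(2D-\eps)\log n$.
\end{proposition}

\begin{proof}
We have $D\kappa_K\leq1$ for all $K$. Otherwise Proposition~\ref{prop_upper} would bound typical graph distances by $a\log n+1$ for some $a<D$, contradicting Theorem~\ref{thm_dist}. So Proposition~\ref{prop_lower} applies to $\|\cdot\|_K$ with $k=2$ and any $a<D$. Lemma~\ref{lem_half} concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The lower bound follows from Lemma~\ref{lem_patch} and Proposition~\ref{prop_per}.

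For the upper bound, Theorem~\ref{thm_sys} gives a non-separating simple cycle $c$ of length at most $\ell$, with probability as close to $1$ as we wish if $\ell$ is large. By Lemma~\ref{lem_transfer} and Theorem~\ref{thm_dist}, whp the two centers in its opening are at distance at most $(D+\eps)\log n$. So some path of at most this length leaves $c$ on one side and first returns to it on the other side. Close this path along $c$ into a cycle $c'$. The algebraic intersection number of $c$ and $c'$ is $\pm1$.

The commutator of $c$ and $c'$ is null-homologous, and its length is at most $2(D+\eps)\log n+4\ell$. It is not contractible. Indeed, in genus at least $2$, commuting elements of the fundamental group are powers of a common element, so their intersection number is $0$.
\end{proof}

\subsection{The simple separating systole}\label{sec_simple}

We now prove Theorem~\ref{thm_simple}, except for the strict inequality.

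\paragraph{Finiteness.}
By Theorem~\ref{thm_main} and Lemmas~\ref{lem_patch} and~\ref{lem_half}, for some $M$ there is whp an $M$-network of rank $2$. Its $\|\cdot\|_1^*$-cost is at most $4M\log n$. By Proposition~\ref{prop_lower}, this forces $\kappa_1^*>0$. Hence $S^*<\infty$.

\paragraph{Lower bound.}
Consider a simple SNCC of length at most $(S^*-2\eps)\log n$. Its smaller side is a hull with $O(\log n)$ faces and positive genus, so it has rank at least $2$. Lemma~\ref{lem_net} gives a network of rank $2$ and cost at most $(S^*-\eps)\log n$. Since $(S^*-\eps)\kappa_K^*<1$, Proposition~\ref{prop_lower} excludes this whp.

\paragraph{Upper bound.}
Let $a>S^*$, and choose $K$ with $a\kappa_K^*>1$. Take a cycle $c$ of bounded length from Theorem~\ref{thm_sys}. Apply Lemma~\ref{lem_transfer} to Proposition~\ref{prop_upper} and to the local convergence in Theorem~\ref{thm_ratios}. Whp, only $o(\log n)$ faces touch $c$, and some walk $w$ with $\|w\|_K^*\leq a\log n+O(1)$ joins the two sides of $c$ without crossing it.

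Let $H$ be the hull of the set of faces that touch $c$ or are visited by $w$. Then $|\partial H|\leq(a+o(1))\log n$ and $|H|=O(\log n)$. The surface $[H]$ contains $c$ in its interior, and also a closed curve that crosses $c$ once. So its genus $g'$ is at least $1$. Suppose that $[H]$ has $b'$ boundaries, and that $\bar H$ is obtained from it by $i$ vertex identifications. Then
\begin{equation}\label{eq_torus}
\xi(H)=2g'+(b'-1)+i\geq2.
\end{equation}
Proposition~\ref{prop_per} now shows that $a\geq2D$. Hence $S^*\geq2D>0$, and we may assume that $a<2S^*$.

If $\xi(H)\geq3$, then Lemma~\ref{lem_net} gives, for some $K'$, a network of rank $3$ whose $\|\cdot\|^*_{K'}$-cost is at most $a'\log n$, with $a'<2S^*$. Since $a'\kappa^*_{K'}<2$, Proposition~\ref{prop_lower} excludes this whp. So~\eqref{eq_torus} gives $g'=b'=1$ and $i=0$. In other words, $\bar H$ is an embedded one-holed torus. Its boundary is a simple SNCC of length at most $(a+o(1))\log n$. Letting $a$ decrease to $S^*$ proves the upper bound.

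\subsection{The strict inequality}

Opening $c$ turns the one-holed torus above into a disc that has the same boundary and contains both centers. By Lemma~\ref{lem_transfer}, the next proposition therefore gives $S^*>2D$, which completes the proof of Theorem~\ref{thm_simple}.

\begin{proposition}\label{prop_strict}
Let $u,v$ be the origins of two independent uniform oriented edges of $\bT$. There is $\eta>0$ such that whp no simple cycle of length at most $(2D+\eta)\log n$ bounds a disc containing $u$ and $v$.
\end{proposition}

\begin{proof}
Such a disc provides two disjoint paths that are almost geodesic. We insert shortcuts along one of them, and use the other to show that the shortcuts can be found again. This produces too many triangulations.

Suppose that the statement fails, and put $r=\lfloor D\log n\rfloor$. We use a diagonal extraction, together with Theorems~\ref{thm_iso} and~\ref{thm_dist} and Lemma~\ref{lem_start}. Along a subsequence, we obtain a set $\mathcal A$ of triangulations with two marked oriented edges such that $|\mathcal A|\geq e^{-o(r)}6n\tau(n,g_n)$, and such that the following holds uniformly over $t\in\mathcal A$:
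\begin{itemize}
\item the origins $u,v$ of the marked edges are at distance $r+o(r)$;
\item there is a disc $U$ with at most $Cr$ faces, bounded by a simple cycle of length at most $2r+o(r)$;
\item this cycle has vertices $u'$ and $v'$ within distance $o(r)$ of $u$ and $v$ respectively.
\end{itemize}
Here $C$ is a constant. The last point holds because the dual balls of Lemma~\ref{lem_start} do not fit inside $U$.

Fix $U,u',v'$ for each $t\in\mathcal A$. Let $P_1$ and $P_2$ be the two arcs of the cycle from $u'$ to $v'$. Both have length $r+o(r)$. Define the \emph{height} of a vertex to be its distance from $u$. All but $o(r)$ edges of $P_1$ and $P_2$ increase the height.

\paragraph{Step 1: choosing sites.}
For all but $o(r)$ levels $i\in[r/10,9r/10]$, each of $P_1$ and $P_2$ has exactly one edge between heights $i$ and $i+1$. Call their lower endpoints $y_i$ and $y_i'$. A triangle has $0$ or $2$ sides between these heights. So the two edges are linked by a chain of such triangles in $U$. Each triangle serves at most one level. Put $W=\lceil10C\rceil$. Then, with at most $r/10$ further exceptions, $y_i$ and $y_i'$ are joined in $U$ by a \emph{rung}, that is, a path of length at most $W$.

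Let $k=4W+6$. Call $i$ a \emph{site} if there are rungs at the levels $i$ and $i+k$, and $P_1$ goes from $y_i$ to $y_{i+k}$ in exactly $k$ edges. There are at least $r/2$ sites. Fix a set $\mathcal S$ of at least $r/(4k)$ sites that differ pairwise by more than $k$.

\paragraph{Step 2: inserting shortcuts.}
For $I\subset\mathcal S$, build $t_I$ as follows. For each $i\in I$, slit $t$ along $P_1$ from $y_i$ to $y_{i+k}$, and fill the slit with a wheel of $2k$ triangles, with center $z_i$. The disc $U$ is left intact. Let $d_I$ be the distance from $u$ to $v$ in $t_I$. Following $P_1$ through the centers saves $k-2$ edges at each center. No path can save more than this at a center, as we see by closing the slits. Hence, uniformly in $I$,
\begin{equation}\label{eq_dI}
d_I+(k-2)|I|=r+o(r).
\end{equation}

Call $I$ \emph{stable} if $d_{I\setminus\{i\}}\geq d_I+k/2$ for all $i\in I$. Deleting an element that violates this condition lowers the left-hand side of~\eqref{eq_dI} by at least $1$. So every set becomes stable after $o(r)$ deletions. Let $j=\lfloor\eps r\rfloor$, for a small constant $\eps$. It follows that there are at least $\binom{|\mathcal S|}je^{-o(r)}\geq(4k\eps)^{-j}e^{-o(r)}$ stable sets of size at most $j$.

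\paragraph{Step 3: finding the shortcuts again.}
Call a vertex of $t_I$ \emph{pivotal} if every path from $u$ to $v$ that avoids it has length at least $d_I+k/2$. The pivotal vertices lie on every geodesic from $u$ to $v$. So they form an ordered list of at most $2r$ vertices, which depends only on the marked triangulation $t_I$. If $I$ is stable, every center $z_i$ is in this list.

Let $i<i'$ be consecutive elements of $I$. We define two paths from $z_i$ to $z_{i'}$, both passing through $y_{i+k}$ and $y_{i'}$. Between these two vertices, the path $Q_1$ follows $P_1$, while the path $Q_2$ follows a rung, then $P_2$, then a rung.

The paths $Q_1$ are successive parts of a path from $u$ to $v$ of length $d_I+o(r)$. So for all but $o(r)$ pairs $(i,i')$, the vertex $z_{i'}$ comes exactly $|Q_1|$ edges after $z_i$ on a geodesic from $u$ to $v$. For all but $o(r)$ pairs, the part of $P_2$ in $Q_2$ has length exactly $i'-i-k$, and then $|Q_2|\leq|Q_1|+2W$.

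When both properties hold, substituting $Q_1$ or $Q_2$ into the geodesic gives a path shorter than $d_I+k/2$. Hence each pivotal vertex strictly between $z_i$ and $z_{i'}$ lies on both $Q_1$ and $Q_2$. The arcs $P_1$ and $P_2$ are disjoint apart from their ends, so this vertex lies on one of the two rungs. There are therefore at most $2W+2$ such vertices.

Thus all but $o(r)$ centers are followed in the list by another center within $2W+3$ places. Given $t_I$, this leaves at most $(2W+4)^je^{o(r)}$ possibilities for the set of centers. Each wheel can be closed in at most $k$ ways, and closing the wheels recovers $t$ and $I$.

\paragraph{Step 4: counting.}
We count the pairs $(t,I)$ with $t\in\mathcal A$, $I$ stable and $|I|\leq j$. Steps 2 and 3 give
\[|\mathcal A|\,(4k\eps)^{-j}\leq e^{o(r)}\big((2W+4)k\big)^j\sum_{i\leq j}6(n+ki)\,\tau(n+ki,g_n).\]
By Theorem~\ref{thm_ratios}, the sum is at most $e^{o(r)}\lambda^{-kj}6n\tau(n,g_n)$. This is a contradiction as soon as $\eps<\lambda^k/(4k^2(2W+4))$.
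\end{proof}

\section{Discussion and conjectures}

The constant $S^*(\theta)$ governs the cheapest way of joining two distant points by two disjoint paths. Our proof of $S<S^*$ gives no useful estimate of the gap. It would be interesting to compute $S^*$, or at least to understand $S^*/S$ as $\theta\to0$ and as $\theta\to1/2$.

For hyperbolic surfaces the second order is known: the shortest simple separating geodesic has length $2\log g-4\log\log g$, up to a tight error~\cite{NWX}. The factors $n^{o(1)}$ in our estimates hide such terms, but the analogy suggests the following.

\begin{conjecture}
If $g_n=\theta n+O(1)$, then $\sep(\bT)-2D(\log n-2\log\log n)$ is tight.
\end{conjecture}

Finally, our arguments rely on randomness throughout. They do not address Barnette's conjecture, nor the deterministic conjecture of~\cite{Louf} on the structure of shortest SNCCs.

\end{document}
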